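\documentclass{svjour2}
\usepackage{times,amsmath,amsfonts,mathrsfs}
\begin{document}
\title{How Much Topology Do Causality Violations Add?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed timelike curve (CTC) cannot be shrunk to a point through CTCs. Whether the space of CTCs differs in homotopy type from the space of all loops is a separate question. This paper gives three answers for stationary space-times that contain a contractible CTC. First, every family of loops can be deformed into a family of CTCs, and in the G\"odel universe the space of CTCs is weakly contractible. Second, if the space-time is compact, there are cycles of CTCs which bound among loops but not among CTCs, and their dimensions form a set of positive lower density. Neither compactness nor stationarity can be dropped. Finally, the homotopy type is computed exactly for odd-dimensional spheres with light cones centered on the Hopf field, and for the NUT region of Taub--NUT space. It determines the opening angle of the cones on the sphere.
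\keywords{Closed timelike curves \and Timelike homotopy \and Loop spaces}
\end{abstract}

\section{Introduction}

Monroe \cite{Monroe} showed that no closed timelike curve (CTC) is timelike homotopic to a point, and proposed classifying CTCs by timelike homotopy, with the G\"odel universe and the 3-sphere among his examples. His obstruction is local. It does not decide when two CTCs are timelike homotopic, or whether the space $\mathscr C$ of future-directed CTCs differs in homotopy type from the space $\Lambda$ of all loops. Other work on timelike homotopy concerns closed geodesics (Galloway \cite{Galloway}; Costa e Silva, Flores and Honorato \cite{CFH}) or classes of paths with fixed ends (Morales \'Alvarez and S\'anchez \cite{MS}; G\"unther \cite{Gunther}). The closest results on whole loop spaces replace light cones by half-spaces bounded by a nonintegrable distribution, and find no difference at all (Mart\'{\i}nez-Aguinaga and del Pino \cite{MP}; Caponio, Masiello and Suhr \cite{CMS}).

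This paper compares $\mathscr C$ with $\Lambda$ in stationary space-times containing a contractible CTC. First, $\mathscr C$ carries all the topology of $\Lambda$, and in the G\"odel universe it carries nothing more (Section \ref{slack}). Second, and this is the main result, compactness forces $\mathscr C$ to carry additional homology in a positive proportion of all dimensions (Section \ref{hidden}). Third, on odd-dimensional spheres the addition is an explicit bouquet of spheres, which completes the classification for Monroe's 3-sphere (Section \ref{spheres}).

Space-times $(M,g)$ are smooth, connected and time oriented. Loops are maps $\mathbb R/\mathbb Z\to M$. The space $\Lambda$ consists of absolutely continuous loops, with the $W^{1,1}$ topology. The space $\mathscr C$ consists of $C^1$ future-directed timelike loops, with the $C^1$ topology. A \textit{family} is a continuous map from a CW complex, and a \textit{timelike homotopy} is a homotopy in $\mathscr C$.\footnote{Piecewise smooth curves and merely continuous homotopies give the same classes, since a compact family can be replaced by inscribed broken geodesics and then smoothed.} If a set of free or based loops is open in the $W^{1,1}$ or $H^1$ topology, its $C^1$ elements, with the $C^1$ topology, include into it by a weak homotopy equivalence. This is Palais \cite{Palais} Theorem 16, applied in a tubular neighborhood of $M$ in Euclidean space, and it is used below without further comment.

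\section{Spending Slack\label{slack}}

Say that $M$ is \textit{stationary} if it has a complete future-directed timelike conformal Killing field $K$, with flow $\varphi$. Timelike curves depend only on the conformal class, so rescale $g$ to make $g(K,K)=-1$. Then $K$ is a Killing field. Put
\[
\alpha=-g(K,\cdot),\qquad |v|=\big(g(v,v)+\alpha(v)^2\big)^{1/2}.
\]
A vector $v$ is future timelike exactly when $\alpha(v)>|v|$. Define the \textit{slack} $s$ of a loop by
\[
L(\gamma)=\int_0^1|\dot\gamma|\,dt,\qquad s(\gamma)=\int_\gamma\alpha-L(\gamma),\qquad \Lambda^a=\{\gamma\in\Lambda: s(\gamma)>a\}.
\]
A light signal guided along the same orbits of $K$ as $\gamma$ returns $s(\gamma)$ units of time before it left. Slack is continuous, independent of parametrization, and additive under concatenation.

\begin{lemma}\label{slide}
The inclusion $\mathscr C\to\Lambda^0$ is a weak homotopy equivalence, also for loops with a fixed base point. There is a continuous map $R:\Lambda\to\Lambda$, commuting with rotations of the parameter and fixing constant loops, such that $\eta=R\gamma$ satisfies $\alpha(\dot\eta)=|\dot\eta|+s(\gamma)$ almost everywhere.
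\end{lemma}
\begin{proof}
For a periodic function $\chi$, \textit{sliding} $\gamma$ to $t\mapsto\varphi_{\chi(t)}\gamma(t)$ adds $\dot\chi$ to $\alpha(\dot\gamma)$ and leaves $|\dot\gamma|$ unchanged. Define $R$ by taking the $\chi$ of mean zero with $\dot\chi=s(\gamma)-\alpha(\dot\gamma)+|\dot\gamma|$. Sliding by $\tau\chi$, $0\le\tau\le1$, moves the function $\alpha(\dot\gamma)-|\dot\gamma|$ linearly to its mean. This deforms the $C^1$ loops of $\Lambda^0$ into $\mathscr C$ and keeps $\mathscr C$ within itself. For based loops, normalize by $\chi(0)=0$ instead.
\end{proof}

The functional $-s$ has the form of the action of a charge in a magnetic field. Following Novikov, Taimanov \cite{Taimanov} showed that one contractible loop of negative action allows the whole manifold of constant loops to be pushed to negative action. The next lemma is a quantitative form of that principle. It uses Bangert's device \cite{Bangert} of moving one loop at a time.

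\begin{lemma}\label{pump}
Let $M$ be stationary and contain a CTC which is contractible in $M$. There are continuous maps $C:M\to(0,\infty)$ and $F:\Lambda\times[0,\infty)\to\Lambda$ with
\[
F(\gamma,0)=\gamma,\qquad s(F(\gamma,r))\ge s(\gamma)+r-C(\gamma(0)).
\]
The function $C$ can be taken constant if $M$ is compact, or if $M$ is a Lie group and $g$ and $K$ are left invariant.
\end{lemma}
\begin{proof}
Let $\gamma_0$ be the future-directed contractible CTC, and let $\zeta$ be a path from $x\in M$ to $\gamma_0(0)$. The loop $\zeta\gamma_0^N\zeta^{-1}$ is contractible, and its slack $Ns(\gamma_0)-2L(\zeta)$ exceeds $1$ for large $N$. Choose a path $v(x,r)$, $0\le r\le1$, of loops based at $x$, from the constant loop to this one. Transport it by diffeomorphisms close to the identity which move $x$ to nearby points $y$. On a neighborhood of $x$ this gives a continuous family $v(y,r)$ of loops based at $y$, with $s(v(y,1))>1$ and $s(v(y,r))\ge-B$ for some $B>0$.

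For $r=k+r'$, with $k\ge0$ an integer and $0\le r'<1$, put
\[
w(y,r)=v(y,1)^k\,v(y,r'),
\]
the factors having durations $1,\dots,1,r'$. Then $s(w(y,r))\ge r-B-1$.

Take a locally finite partition of unity $\psi_1,\psi_2,\dots$ subordinate to such neighborhoods, with corresponding $w_i$ and $B_i$. For $y=\gamma(0)$, let $F(\gamma,r)$ be $\gamma$ followed by the loops $w_i(y,\psi_i(y)r)$ with $\psi_i(y)>0$, in order, rescaled to total duration $1$. A factor whose duration tends to zero has length tending to zero, so $F$ is continuous in $W^{1,1}$. The inequality holds for any continuous $C$ dominating the locally bounded function $\sum_{\psi_i(y)>0}(B_i+1)$. This function is bounded if $M$ is compact. On a Lie group, use instead the left translates of a single $w(x,\cdot)$.
\end{proof}

\begin{theorem}\label{flexible}
Let $M$ be stationary and contain a contractible CTC. Every family of loops is homotopic to a family of CTCs, and $\mathscr C\to\Lambda$ is surjective on homology. Two families of CTCs whose members satisfy $s(\gamma)>C(\gamma(0))$ are timelike homotopic if and only if they are homotopic as families of loops.
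\end{theorem}
\begin{proof}
The map $\sigma(\gamma)=F\big(\gamma,|s(\gamma)|+C(\gamma(0))+1\big)$ sends $\Lambda$ into $\Lambda^0$ and is homotopic in $\Lambda$ to the identity. With Lemma \ref{slide}, this proves the first assertions. On loops with $s(\gamma)>C(\gamma(0))$ the homotopy stays in $\Lambda^0$. If two families $f_0,f_1$ of such loops are homotopic in $\Lambda$, then $f_0\simeq\sigma f_0\simeq\sigma f_1\simeq f_1$ in $\Lambda^0$. Apply Lemma \ref{slide} again.
\end{proof}

\begin{example}\label{godel}
The G\"odel metric on $\mathbb R^4$ is
\[
g=-(dt+e^x dy)^2+dx^2+\tfrac12e^{2x}dy^2+dz^2 .
\]
It contains CTCs \cite{HE}. Both $g$ and $K=\partial_t$ are left invariant for the group structure with invariant coframe $dt,dx,e^xdy,dz$, so $C$ is constant. For $\kappa\ge1$, the map $(t,x,y,z)\mapsto(\kappa t,x,\kappa y,z)$ multiplies $\alpha$ by $\kappa$ and $|\cdot|$ by at most $\kappa$. It therefore takes CTCs to CTCs and multiplies their slack by at least $\kappa$. Hence every sphere of CTCs is timelike homotopic to one with slack above $C$. Since $\Lambda$ is contractible, Theorem \ref{flexible} contracts that sphere in $\mathscr C$. \textit{The space of future-directed CTCs in the G\"odel universe is weakly contractible.} In particular, it is a single timelike homotopy class.
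\end{example}

\section{Forcing Hidden Cycles\label{hidden}}

In Example \ref{godel} the impossibility of shrinking a CTC to a point leaves no trace in the homotopy type of $\mathscr C$. In a compact stationary space-time it does leave a trace, in infinitely many dimensions. Homology in this section has rational coefficients.

\begin{theorem}\label{main}
Let $M$ be a compact stationary space-time containing a contractible CTC. Then $H_d(\mathscr C)\to H_d(\Lambda)$ is surjective for all $d$, and the set of $d$ for which it has a nonzero kernel has positive lower density.
\end{theorem}

A compact space-time contains a CTC (Hawking and Ellis \cite{HE} Proposition 6.4.2), so the last hypothesis is automatic when $\pi_1(M)$ is finite. The proof follows the equivariant homology classes of a constant loop as the slack threshold varies. This use of the circle action is borrowed from the index theory of Fadell and Rabinowitz \cite{FR} and the symplectic capacities of Ekeland and Hofer \cite{EH} and Gutt and Hutchings \cite{GH}. No Palais--Smale condition is needed.

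\begin{proof}
\textit{Step 1: a periodic flow.} The flow of $K$ preserves the Riemannian metric $g+2\alpha\otimes\alpha$. Its closure in the compact isometry group of that metric is a torus, whose elements preserve $g$. Generators of circle subgroups are dense in the Lie algebra of the torus, so one of them is future timelike everywhere. Take it as $K$, rescale $g$ again, and choose $T>0$ with $\varphi_T=\mathrm{id}$. The homeomorphism of $\Lambda$ sending $\gamma$ to $t\mapsto\varphi_{Tt}\gamma(t)$ adds $T$ to the slack. Hence
\begin{equation}\label{shift}
(\Lambda,\Lambda^{jT})\cong(\Lambda,\Lambda^0)\qquad(j\in\mathbb Z).
\end{equation}
Let $C$ be the constant of Lemma \ref{pump} for this $K$.

\textit{Step 2: the classes of a constant loop.} The group $G=S^1$ acts on $\Lambda$ by rotating the parameter, and preserves $s$. Write $H^G_*$ for Borel equivariant homology and $u$ for the generator of $H^2(BG)$. Every invariant pair has an exact Gysin sequence
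\begin{equation}\label{gysin}
H_{2k}(X,X')\longrightarrow H^G_{2k}(X,X')\xrightarrow{\ u\cap\ }H^G_{2k-2}(X,X').
\end{equation}
Fix a constant loop $p$. For $c>0$ and $a\ge0$, let
\[
x_k(c,a)\in H^G_{2k}(\Lambda^{-c},\Lambda^a)
\]
be the image of the generator of $H^G_{2k}(\{p\})=H_{2k}(\mathbb{CP}^\infty)$ dual to $u^k$. These classes are compatible with the inclusions that increase $c$ or decrease $a$. They satisfy $u\cap x_k=x_{k-1}$, where $x_{-1}=0$. Let $k(c)$ be the least $k$ such that $x_k(c,a)\ne0$ for some $a\ge0$, or $\infty$ if there is none. It is nondecreasing in $c$, and
\begin{equation}\label{lower}
k(c+C)\ge k(c)+1.
\end{equation}
To see this, let $k\le k(c)$ and $a\ge0$. Since $x_{k-1}(c,a+C)=0$, sequence (\ref{gysin}) shows that $x_k(c,a+C)$ comes from ordinary homology. The homotopy $F(\cdot,r)$, $0\le r\le c+a+C$, keeps $\Lambda^{-c}$ in $\Lambda^{-c-C}$, keeps $\Lambda^{a+C}$ in $\Lambda^a$, and finally carries $\Lambda^{-c}$ into $\Lambda^a$. So the inclusion
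\[
(\Lambda^{-c},\Lambda^{a+C})\to(\Lambda^{-c-C},\Lambda^a)
\]
is zero on ordinary homology. By naturality of (\ref{gysin}), $x_k(c+C,a)=0$.

\textit{Step 3: a linear upper bound.} We show that
\begin{equation}\label{upper}
k(c)\le A(c+1).
\end{equation}
Here and below, $A$ and the $A_i$ are constants independent of $c$.

Near any point there are coordinates $(t,y)$ with $K=\partial_t$ and $\alpha=dt+\beta$, where $\beta$ is a one-form in $y$ alone. In these coordinates $|\cdot|$ is a Riemannian norm in $y$. Adding a linear function of $y$ to $t$ makes $\beta$ vanish at the given point, so $|\beta(v)|\le\frac12|v|$ nearby. Embed $M$ in $\mathbb R^D$. By compactness there is $\delta>0$ such that
\begin{equation}\label{small}
\operatorname{diam}\eta<\delta\quad\Longrightarrow\quad s(\eta)\le-\tfrac12L(\eta)\le0 .
\end{equation}
With $R$ from Lemma \ref{slide}, cover $\Lambda^{-c}$ by the invariant open sets
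\[
O_1=\{\gamma\in\Lambda^{-c}:\operatorname{diam}R\gamma<\delta\},\qquad
O_2=\{\gamma\in\Lambda^{-c}:\operatorname{diam}R\gamma>\delta/2\}.
\]
Put $Y=O_1\cap O_2$. Then $p\in O_1$, and $\Lambda^0\subset O_2$ by (\ref{small}).

Let $\gamma\in Y$ and $\eta=R\gamma$. Then $-c<s(\eta)\le0$ and $L(\eta)<2c$ by (\ref{small}). Lemma \ref{slide} now gives $\int|\alpha(\dot\eta)|<3c$. Hence the Euclidean length $\ell$ of $\eta$ is at most $A_1c$. Define $\vartheta:\mathbb R\to\mathbb R$ by
\[
\dot\vartheta=\frac{\|\dot\eta\|+1}{\ell+1},\qquad\int_0^1(\vartheta(t)-t)\,dt=0,
\]
where $\|\cdot\|$ is the Euclidean norm. The loop $\xi=\eta\circ\vartheta^{-1}$ is $(\ell+1)$-Lipschitz and has the same image as $\eta$. It depends continuously on $\gamma$ in the uniform norm. It also depends equivariantly on $\gamma$, since replacing $\eta(t)$ by $\eta(t+b)$ replaces $\vartheta(t)$ by $\vartheta(t+b)-b$.

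Suppose that the Fourier coefficients $\hat\xi(1),\dots,\hat\xi(N)\in\mathbb C^D$ all vanish. Jackson's kernel is a nonnegative trigonometric polynomial of degree at most $N$, with integral $1$ and first absolute moment at most $A_2/N$ (\cite{DL} Chapter 7). Convolving the real loop $\xi$ with it yields the mean of $\xi$. Therefore
\[
\operatorname{diam}\xi\le 2A_2(A_1c+1)/N .
\]
Choose $N\le A_3(c+1)$ making the right side less than $\delta/2$. Then the coefficients cannot all vanish on $Y$, and they define an equivariant map $Y\to\mathbb C^{DN}\setminus\{0\}$. The action on $\mathbb C^{DN}$ has weights $1,\dots,N$, each occurring $D$ times. Its Euler class $\pm(N!)^Du^{DN}$ must therefore vanish on $Y$.

It follows that the class $u^{DN}$ on $O_1$ lifts to
\[
H_G^{2DN}(O_1,Y)\cong H_G^{2DN}(\Lambda^{-c},O_2).
\]
Restricted to $(\Lambda^{-c},\Lambda^0)$, the lift takes the value $1$ on $x_{DN}(c,0)$. So $k(c)\le DN$, which proves (\ref{upper}).

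\textit{Step 4: ordinary homology.} Fix a multiple $c_0\ge C$ of $T$ and put $k_j=k(jc_0)$ for $j\ge1$. By (\ref{lower}) and (\ref{upper}), the $k_j$ increase strictly and grow at most linearly. For each $j$, the class $x_{k_j}(jc_0,a)$ is nonzero for all large $a$. Take such an $a$ which is a multiple of $T$. The class is annihilated by $u$, so (\ref{gysin}) shows that the middle group in the exact sequence
\[
H_{2k_j+1}(\Lambda,\Lambda^{-jc_0})\to H_{2k_j}(\Lambda^{-jc_0},\Lambda^a)\to H_{2k_j}(\Lambda,\Lambda^a)
\]
is nonzero. By (\ref{shift}), both outer pairs are homeomorphic to $(\Lambda,\Lambda^0)$. Thus $H_{d+1}(\Lambda,\Lambda^0)\ne0$ for $d=2k_j$ or $d=2k_j-1$. Theorem \ref{flexible} gives the surjectivity, and with Lemma \ref{slide} it identifies $H_{d+1}(\Lambda,\Lambda^0)$ with the kernel in degree $d$. These degrees have positive lower density.
\end{proof}

\begin{corollary}\label{cor}
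In a compact stationary space-time, either no CTC is contractible, or some sphere of CTCs bounds a ball of loops but no ball of CTCs. In neither case is $\mathscr C\to\Lambda$ a weak homotopy equivalence.
\end{corollary}
\begin{proof}
In the first case $\mathscr C$ misses a component of $\Lambda$. Otherwise, suppose there is no such sphere. Then $\Lambda^0\to\Lambda$ is injective on components and on all homotopy groups. It has the right homotopy inverse $\sigma$, so it is a weak equivalence. This contradicts Theorem \ref{main}.
\end{proof}

Example \ref{godel} shows that compactness is needed. The next example shows that stationarity is needed too. It uses the following result (\cite{MP} Section 1.5, where earlier proofs are credited). For a cooriented bracket-generating hyperplane distribution of constant growth, the positively transverse loops include into the space of all loops by a weak homotopy equivalence.

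\begin{example}\label{sl3}
Let $M=\Gamma\backslash SL(3,\mathbb R)$, where $\Gamma$ is a cocompact lattice \cite{Borel}. Take the left-invariant frame formed by the matrix units $E_{ij}$, $i\ne j$, and two independent traceless diagonal matrices. Declare it orthonormal, with $E_{13}$ future timelike. The seven spacelike fields span a bracket-generating distribution of constant growth, because $[E_{12},E_{23}]=E_{13}$. Let $\mathscr T\supset\mathscr C$ be its space of positively transverse $C^1$ loops.

For $\tau\ge0$, right translation by $\operatorname{diag}(e^{-\tau},1,e^{\tau})$ multiplies the $E_{13}$ component of velocity by $e^{2\tau}$, and each other component by at most $e^\tau$. It preserves both $\mathscr C$ and $\mathscr T$, and for large $\tau$ it carries any given compact subset of $\mathscr T$ into $\mathscr C$. Hence $\mathscr C\to\mathscr T\to\Lambda$ are weak homotopy equivalences. In this compact eight-dimensional space-time, the classification of CTCs, and of all families of CTCs, is exactly the classification of ordinary loops.
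\end{example}

\section{Computing the Homotopy Type\label{spheres}}

On spheres the cycles of Theorem \ref{main} can be listed. Give $S^{2n+1}\subset\mathbb C^{n+1}$, $n\ge1$, its round metric $\langle\cdot,\cdot\rangle$ and its Hopf field $V(x)=ix$. For $0<\theta<\pi/2$, the metric
\[
g_\theta=\langle\cdot,\cdot\rangle-\sec^2\theta\,\langle V,\cdot\rangle^2
\]
has as future timelike vectors those making an angle less than $\theta$ with $V$. Let $\mathscr C_p$ be the space of its future-directed CTCs with $\gamma(0)=p$.

\begin{theorem}\label{wedge}
Put $\lambda=2\sin\theta/(1-\sin\theta)$ and $m_j=\lceil\lambda j\rceil-1$. There is a weak homotopy equivalence
\[
\mathscr C_p\simeq\Omega S^{2n+1}\vee\bigvee_{j\ge1}S^{2nm_j}.
\]
The space $\mathscr C$ is a bundle over $S^{2n+1}$ with fibre $\mathscr C_p$, trivial when $n=1$. There are exactly $1+\lfloor1/\lambda\rfloor$ free timelike homotopy classes of future-directed CTCs.
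\end{theorem}

Bouquets of this shape were found by Saldanha \cite{Saldanha} for a different problem, that of locally convex curves on $S^2$; see also Saldanha and Z\"uhlke \cite{SZ}. The proof below writes the light cone as a union of round balls, as in Zermelo navigation under a strong wind (Caponio, Javaloyes and S\'anchez \cite{CJS}). It was also suggested by the moment map of Atiyah and Pressley \cite{AP}, whose components for $n=1$ are essentially the functions $E$ and $q$ below.

\begin{proof}
\textit{Step 1: averaging the cone condition.} Take $K=V$. Then $\alpha=\langle V,\cdot\rangle$, and the round norm is given by $\|v\|^2=\alpha(v)^2+\tan^2\theta\,|v|^2$. On the space $\Omega$ of $H^1$ loops at $p$, put
\[
q=\int\alpha(\dot\gamma),\qquad E=\int\|\dot\gamma\|^2,\qquad Q=\int|\dot\gamma|^2 .
\]
The Cauchy--Schwarz inequality gives inclusions
\[
U=\{q>\cos\theta\sqrt E\}\ \subset\ U'=\{q>\sqrt Q\}\ \subset\ U''=\{q>L\}.
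\]
By Lemma \ref{slide}, $U''$ is weakly equivalent to $\mathscr C_p$.

Sliding so that $\alpha(\dot\gamma)$ moves linearly to its mean fixes $q$ and $Q$ and does not increase $E$. At the end $E=q^2+Q\tan^2\theta$, so the conditions defining $U$ and $U'$ agree. Thus $U\to U'$ is a homotopy equivalence.

Given a compact family of $C^1$ loops in $U''$, choose $\epsilon>0$ with $L(L+\epsilon)<q^2$ on the family. Pass to the new parameter whose derivative with respect to the old one is
\[
\omega_\tau=1-\tau+\tau\,\frac{|\dot\gamma|+\epsilon}{L+\epsilon},\qquad0\le\tau\le1 .
\]
This fixes $q$ and $L$. By convexity, it replaces $Q$ by
\[
\int|\dot\gamma|^2/\omega_\tau\le(1-\tau)Q+\tau L(L+\epsilon).
\]
So the family moves into $U'$, and members already in $U'$ stay there. Hence $U'\to U''$ is a weak equivalence, and it suffices to study $U$.

\textit{Step 2: Morse theory.} For $a<b$ put
\[
P(a,b)=\{\gamma\in\Omega:\|\dot\gamma-\pi(a+b)V\|_{L^2}<\pi(b-a)\},
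\]
and put $P(a,b)=\emptyset$ for $a\ge b$. By the triangle inequality, $P(a,b)$ increases with the interval $(a,b)$. After squaring, the defining condition reads
\[
E-2\pi(a+b)q+4\pi^2ab<0 .
\]
Let $\rho=1+\lambda$, so that $4\rho/(1+\rho)^2=\cos^2\theta$. Computing a discriminant gives
\begin{equation}\label{union}
U=\bigcup_{a>0}P(a,\rho a).
\end{equation}

Multiplication by $e^{-\pi i(a+b)t}$ identifies $P(a,b)$ with the space of paths from $p$ to $e^{-\pi i(a+b)}p$ of energy less than $\pi^2(b-a)^2$. Suppose that none of $a,b,a+b$ is an integer. The endpoints are then not conjugate. The geodesics joining them are $e^{\pi i(2k-a-b)t}p$ for $k\in\mathbb Z$, and in order of length they have indices $0,2n,4n,\dots$ (Milnor \cite{Milnor} Sections 16--17). Those below the energy bound are the ones with $a<k<b$.

Consequently, suppose $(a,b)$ contains exactly $m+1$ integers. If $m=-1$, then $P(a,b)$ is empty. Otherwise it is simply connected, its integral homology maps isomorphically to that of $\Omega$ in degrees at most $2nm$, and it has no homology in higher degrees. The same holds for arbitrary $a,b$, because $P(a,b)$ is an increasing union of sets of the kind just treated, with the same integers.

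Let $J\to\Omega$ be a CW model with one cell in each dimension $0,2n,4n,\dots$. Write $J_m$ for its $2nm$-skeleton, with $J_{-1}=\emptyset$. For $m\ge0$ the pair $(\Omega,P(a,b))$ is $(2nm+1)$-connected, by the Hurewicz theorem. So $J_m\to\Omega$ can be deformed into $P(a,b)$, uniquely up to homotopy in $P(a,b)$, and the resulting map is a weak equivalence. By uniqueness, inclusions among the sets $P(a,b)$ correspond up to homotopy to inclusions of skeleta.

\textit{Step 3: assembling the union.} Let $W=\{(a,\gamma):a>0,\ \gamma\in P(a,\rho a)\}$. By (\ref{union}) it projects onto $U$. The fibres are intervals with continuously varying midpoints, so $W\simeq U$.

Call $a>0$ a \textit{jump} if $a$ or $\rho a$ is an integer. Consider a sequence $\Pi$ of numbers $0<a_0<a_1<\cdots\to\infty$, with $a_0<1/\rho$, which contains all jumps and has no two jumps adjacent. Put
\[
W_\Pi=\bigcup_i\Big(\{a_i\}\times P(a_i,\rho a_i)\ \cup\ [a_i,a_{i+1}]\times P(a_{i+1},\rho a_i)\Big)\subset W .
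\]
Covering the base by open stars shows that $W_\Pi$ is weakly equivalent to the chain of double mapping cylinders of the inclusions
\[
P(a_i,\rho a_i)\leftarrow P(a_{i+1},\rho a_i)\to P(a_{i+1},\rho a_{i+1}).
\]
The interval $(a_{i+1},\rho a_i)$ contains the same integers as $(a,\rho a)$, where $a$ is whichever of $a_i,a_{i+1}$ is a jump, or either one if neither is. By Step 2, the part of $W_\Pi$ over $[a_i,a_{i+1}]$ is therefore weakly equivalent to the fibre over an endpoint which is not a jump. This remains true after subdividing the edge. So refining $\Pi$ induces a weak equivalence. Every compact subset of $W$ lies in $W_{\Pi'}$ for some refinement $\Pi'$, since the defining inequalities are strict. Hence $W_\Pi\to W$ is a weak equivalence.

As $a$ runs through $(j-1,j)$, the set of integers in $(a,\rho a)$ only grows. It ends as $\{j,\dots,\lceil\rho j\rceil-1\}$, which has $m_j+1$ elements. At $a=j$ it loses the element $j$. Collapsing the cylinders along which the set grows, $W_\Pi$ becomes the chain of double mapping cylinders of
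\[
J_{m_1}\leftarrow J_{m_1-1}\to J_{m_2}\leftarrow J_{m_2-1}\to J_{m_3}\leftarrow\cdots .
\]
Remove the top cell from each term $J_{m_j}$. What remains is the mapping telescope of $J_{m_1-1}\subset J_{m_2-1}\subset\cdots$, which is equivalent to $J$ because $m_j\to\infty$. The attaching map of each removed cell is null-homotopic in $J$, since that cell is present in $J$. Restoring the cells therefore adds one wedge summand $S^{2nm_j}$ for each $j$. When $m_j=0$ the summand is an isolated point.

Finally, $U(n+1)$ acts transitively by isometries of $g_\theta$, and $SU(2)$ acts simply transitively when $n=1$. This gives the statements about the bundle. Its base is simply connected, so $\mathscr C$ and $\mathscr C_p$ have the same components. There is one additional component for each $j$ with $m_j=0$, that is, with $j\le1/\lambda$.
\end{proof}

The Betti numbers of $\mathscr C_p$ through degree $2nm$ sum to $m+1+\lfloor(m+1)/\lambda\rfloor$. The homotopy type therefore determines $\lambda$, and with it $\theta$. Uncountably many homotopy types occur on each odd-dimensional sphere $S^{2n+1}$, $n\ge1$.

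\begin{example}
Monroe's metric on $S^3$ (\cite{Monroe} Example 2) has $\theta=\pi/4$, so $\lambda=2+2\sqrt2$ and
\[
\mathscr C\simeq S^3\times\big(\Omega S^3\vee S^8\vee S^{18}\vee S^{28}\vee S^{38}\vee S^{48}\vee S^{56}\vee\cdots\big).
\]
All its future-directed CTCs are timelike homotopic. The first additional topology appears in dimension eight.
\end{example}

\begin{example}
The NUT region of the Taub--NUT vacuum \cite{HE}, with mass $\mu$ and NUT parameter $l>0$, is $\{r>\mu+\sqrt{\mu^2+l^2}\}\times S^3$. Its metric $g$ satisfies
\[
g/f=-4l^2(d\psi+\cos\vartheta\,d\phi)^2+f^{-2}dr^2+Z(r)(d\vartheta^2+\sin^2\vartheta\,d\phi^2),
\]
where $\psi$ has period $4\pi$, $f=(r^2-2\mu r-l^2)/(r^2+l^2)$ and $Z=(r^2+l^2)/f$. The critical points of $Z$ are the roots of $r^3-3\mu r^2-3l^2r+\mu l^2$. The zeros of $f$ cut the line into three intervals, and $|Z|\to\infty$ at both ends of each, so each contains exactly one root. The largest root $r_0$ is thus the only critical point in the NUT region. It is a minimum, with $Z(r_0)=3r_0^2-l^2$.

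Shrinking the coordinate $\int_{r_0}^r dr/f$ linearly to zero takes CTCs to CTCs. So $\mathscr C$ deformation retracts onto the CTCs of the slice $r=r_0$. This slice is conformal to $g_\theta$ with $\tan^2\theta=4l^2/Z(r_0)$. Theorem \ref{wedge} gives the homotopy type of $\mathscr C$, with $\sin\theta=2l/\sqrt{3(r_0^2+l^2)}$. In particular, the number of future-directed timelike homotopy classes is
\[
\left\lfloor\frac12+\frac{\sqrt{3(r_0^2+l^2)}}{4l}\right\rfloor .
\]
\end{example}

\section{Conclusion}

Monroe's theorem holds in every space-time, but on its own it forces no difference of homotopy type between CTCs and loops, as Examples \ref{godel} and \ref{sl3} show. Compactness and stationarity together always force one. When some CTC is contractible, the difference persists through a positive proportion of all dimensions, and on spheres it records the width of the light cones. Whether a compact four-dimensional space-time can behave like Example \ref{sl3} is not settled here.

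\end{document}
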